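# Two-orbit permutation groups: a short proof by congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anzanello and Eberhard proved that a two-orbit permutation group on more than two points contains either a derangement or an element of prime-power order with a unique fixed point. We give a simpler proof. A short lemma in Sylow theory detects the required element from the two orbit lengths. It reduces the family-by-family analysis to three one-line congruences, and the few remaining actions need no machine computation.

## 1. Introduction

All groups and sets are finite. We write $\operatorname{fix}(g)$ for the number of fixed points of $g$, and call $g$ a *derangement* if $\operatorname{fix}(g)=0$.

**Theorem 1** (Anzanello–Eberhard [1]). *Let $G$ act on $\Omega$ with exactly two orbits, where $|\Omega|>2$. Then $G$ contains a derangement, or an element of prime-power order with a unique fixed point.*

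**Previous work.** The case in which one orbit is a single point is the theorem of Fein, Kantor and Schacher [5]. Theorem 1 implies the conjecture of Ellis and Harper [4] that a group with two orbits of equal length greater than one contains a derangement. Special cases of that conjecture were proved in [4, 7]. See [6] for a survey of derangements.

The only proof of Theorem 1 known to me is the one in [1]. It reduces to simple groups and quotes [5] and the classification of normal 2-coverings by Bubboloni, Spiga and Weigel [2]. It then finds the required element in each listed action, using

- GAP computations for eight groups, with fifteen pairs of actions;
- arguments with tori, subspaces and quadratic forms for seven classical families;
- algebraic groups, Weyl groups and subsystem subgroups for $G_2(q)$ and $F_4(q)$.

**What is new.** Let the orbits $\Omega_1,\Omega_2$ have lengths $n_1,n_2$. As observed in [1], if a $p$-element has a unique fixed point, lying in $\Omega_1$, then $p$ divides both $n_1-1$ and $n_2$. We prove a converse (Lemma 2): in the absence of derangements, this condition is sufficient whenever elements of order $p$ have cyclic centralizers.

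The lemma uses nothing about the point stabilizers except their indices, so it treats classical, exceptional and sporadic groups alike. Together with three elementary observations, it replaces all three items above.

The reduction to simple groups is that of [1], and is reproved here. I use the same two classification results [2, 5] as [1] does, so the proof still depends on the classification of finite simple groups. Removing that dependence would require a classification-free proof of [5], and none is known. The other inputs are Zsigmondy's theorem, group orders, a few element and centralizer orders from the Atlas [3], and one standard centralizer in $F_4(q)$.

**Convention.** From now on $G$ acts, not necessarily faithfully, on $\Omega=\Omega_1\sqcup\Omega_2$ with two orbits, $|\Omega|>2$, and **every element of $G$ fixes a point**. A *witness* is an element of prime-power order with exactly one fixed point. We must find a witness.

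## 2. The congruence lemma

**Lemma 2.** *Let $p$ be a prime dividing both $n_1-1$ and $n_2$. If the elements of order $p$ in $G$ have cyclic centralizers, then $G$ contains a witness.*

*Proof.* Let $P$ be a Sylow $p$-subgroup. It is nontrivial, since $p\mid n_2$. Both $P$ and $C=C_G(P)$ centralize an element of order $p$ in $Z(P)$, so both are cyclic. Write $P=\langle x\rangle\le C$, and let $F$ be the set of fixed points of $x$. Since $p\mid n_2$, no stabilizer of a point of $\Omega_2$ contains $P$. Hence $F\subseteq\Omega_1$, and
$$|F|\equiv n_1\equiv 1\pmod p .$$

A generator of $C$ fixes a point, so $C$ fixes some $\alpha\in F$. The group $N=N_G(P)$ is transitive on $F$, by the usual Frattini argument: if $\alpha^g\in F$, then $P^{g^{-1}}=P^h$ for some $h\in G_\alpha$ by Sylow's theorem, and $hg\in N$ maps $\alpha$ to $\alpha^g$.

Thus $|F|=|N:N_\alpha|$ divides $|N:C|$. But $N/C$ is a $p'$-group of automorphisms of a cyclic $p$-group, so its order divides $p-1$. Therefore $|F|=1$. ∎

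## 3. The two classification results

**Theorem A** (Fein–Kantor–Schacher [5]). *A transitive permutation group of degree at least two contains a derangement of prime-power order.*

The next statement is the list in [2, Theorems 1.5 and 11.1], with details we do not need omitted. The appendix explains how the entries are arranged.

**Theorem B** (Bubboloni–Spiga–Weigel [2]). *Let $G$ be a nonabelian simple group containing an element whose order is not a prime power. Suppose that $G$ is the union of the conjugates of two proper subgroups $H$ and $K$. Then, up to automorphisms and interchanging $H$ and $K$, the triple $(G,H,K)$ appears in Table 1 or Table 2.*

In the tables, matrix groups stand for their images in $G$, and $D_k$ is dihedral of order $k$. The indices follow from the order formulas, and are written using
$$a(t)=\frac{t(t-1)}2,\qquad b(t)=\frac{t^3(t-1)(t^2-1)}3,\qquad c(t)=t^3+t^2+t+1 .$$

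The last column of each table records our choice for use in Section 4. There $z_e$ denotes a prime modulo which $q$ has multiplicative order $e$. By Zsigmondy's theorem [9], such a prime exists unless $(e,q)$ is $(1,2)$ or $(6,2)$, or $e=2$ and $q+1$ is a power of $2$. None of these exceptions occurs below.

**Table 1.**

| | $G$ | $H$ | $K$ lies in | $\lvert G:H\rvert$ | $p$ |
|---|---|---|---|---|---|
| 1 | $\mathrm{Sp}_{2m}(q)$, $q$ even, $m\ge2$, $q^m>8$ | $\mathrm O^-_{2m}(q)$ | $\mathrm O^+_{2m}(q)$ | $a(q^m)$ | $z_{2m}$ |
| 2 | $G_2(q)$, $q\ge4$ even | $\mathrm{SU}_3(q).2$ | $\mathrm{SL}_3(q).2$ | $a(q^3)$ | $z_6$ |
| 3 | $\mathrm{SL}_2(q)$, $q\ge4$ even | $D_{2(q+1)}$ | a Borel subgroup or $D_{2(q-1)}$ | $a(q)$ | $z_2$ |
| 4 | $\mathrm{SL}_2(q)$, $q\ge4$ even | $D_{2(q-1)}$ | $D_{2(q+1)}$ | $a(-q)$ | $z_1$ |
| 5 | $\mathrm{PSL}_3(q)$ | $(q^2+q+1){:}3$ | $q^2{:}\mathrm{GL}_2(q)$ | $b(q)$ | $z_3$ |
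| 6 | $\mathrm{PSU}_3(q)$, $q=3^f$ | $(q^2-q+1){:}3$ | $\mathrm{GU}_2(q)$ | $b(-q)$ | $z_6$ |
| 7 | $\mathrm{PSp}_6(q)$, $q=3^f$ | $\mathrm{Sp}_2(q^3){:}3$ | $\mathrm{Sp}_2(q)\times\mathrm{Sp}_4(q)$ | $b(q^2)$ | $z_6$ |
| 8 | $F_4(q)$, $q=3^f$ | ${}^3D_4(q).3$ | $\mathrm{Spin}_9(q)$ | $b(q^4)$ | $z_{12}$ |
| 9 | $\mathrm{PSL}_4(q)$ | $q^3{:}\mathrm{GL}_3(q)$ | $\mathrm{SL}_2(q^2).(q+1).2$ | $c(q)$ | $z_3$ |
| 10 | $\mathrm{PSU}_4(q)$, $q\ge3$ | $\mathrm{GU}_3(q)$ | $q^4{:}\mathrm{SL}_2(q^2){:}(q-1)$ | $(-q)^3c(-q)$ | $z_6$ |
| 11 | $A_7$ | $S_5$ | $\mathrm{SL}_3(2)$ | $21$ | $5$ |
| 12 | $M_{11}$ | $\mathrm{PSL}_2(11)$ | $M_{10}$, $M_9{:}2$ or $2.S_4$ | $12$ | $11$ |
| 13 | $\mathrm{PSU}_3(3)$ | $\mathrm{PSL}_2(7)$ | $3^{1+2}{:}8$ or $\mathrm{GU}_2(3)$ | $36$ | $7$ |
| 14 | $\mathrm{PSU}_3(5)$ | $A_7$ | $5^{1+2}{:}8$ | $50$ | $7$ |
| 15 | $\mathrm{PSU}_4(3)$ | $\mathrm{PSL}_3(4)$ or $A_7$ | $3^{1+4}{:}4S_4$ | $162$ or $1296$ | $7$ |
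| 16 | $\mathrm{Sp}_6(2)$ | $\mathrm O_6^+(2)$ | $\mathrm O_6^-(2)$ | $36$ | $7$ |

**Table 2.**

| $G$ | $H$ | $K$ | $x$ |
|---|---|---|---|
| $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$ | stabilizer of a 1-space | of order prime to $q$ | one unipotent Jordan block |
| $\mathrm{PSp}_4(3)\cong\mathrm{PSU}_4(2)$ | stabilizer of a 1-space of $\mathbf F_3^4$ | in $S_6$ or $2^4{:}A_5$ | one unipotent Jordan block (order 9) |
| $M_{11}$ | $M_9{:}2$, stabilizer of a pair of the 11 points | in $11{:}5$ | order 8 |
| $M_{11}$ | $2.S_4$, centralizer of an involution | in $11{:}5$ | order 8 |
| ${}^2F_4(2)'$ | $2.[2^8].5.4$, centralizer of an involution | in $\mathrm{PSL}_3(3){:}2$ or $\mathrm{PSL}_2(25)$ | order 16 |

## 4. Proof of Theorem 1

### Step 1. Reduction to simple groups (following [1])

For $N\trianglelefteq G$ and $x\in G$ we have
$$\frac1{|N|}\sum_{u\in N}\operatorname{fix}(ux)=\#\{N\text{-orbits stabilized by }x\}.\tag{$*$}$$
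Indeed, a point of an $N$-orbit $\Delta$ is fixed by exactly $|N|/|\Delta|$ elements of $Nx$ if $\Delta^x=\Delta$, and by none otherwise.

We use induction on $|G|$. Suppose that $N$ is a proper nontrivial normal subgroup. If $N$ has two orbits, it contains a witness by induction.

Otherwise there are more than two $N$-orbits, and $G/N$ acts on them with two orbits and no derangement. By induction this action has a witness, which lifts to an element $x\in G$ of prime-power order. By $(*)$, the positive integers $\operatorname{fix}(ux)$ have average $1$. So they all equal $1$, and $x$ is a witness.

We may therefore assume that $G$ is simple. If one orbit is a single point, Theorem A applied to the other orbit gives a witness.

By $(*)$ with $N=G$, the average number of fixed points is $2$. As $\operatorname{fix}(1)>2$, some element has exactly one fixed point. So we are also done if every element of $G$ has prime-power order, and in particular if $G$ is abelian.

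In the remaining case, Theorem B applies to the point stabilizers $H$ and $K$ of the two orbits. Label the orbits so that $n_1=|G:H|$ and $n_2=|G:K|$.

### Step 2. Table 1

We check the hypotheses of Lemma 2 for the prime $p$ in the last column. In every row, $p$ divides $|G|$ but not the order of the listed overgroup of $K$. Hence $p\mid n_2$.

*The congruence $n_1\equiv1\pmod p$.* This is immediate in rows 11–16. In rows 1–4, $p$ is odd and the argument $t$ of $a$ satisfies $t\equiv-1$, so
$$a(t)\equiv\frac{(-1)(-2)}2=1 .$$
In rows 5–10, the argument $t$ of $b$ or $c$ has order $3$ modulo $p$. Thus $p\ne3$, $t^3\equiv1$ and $t^2+t\equiv-1$, so
$$b(t)=\frac{t^3\,(t^3-t^2-t+1)}3\equiv1,\qquad t^3c(t)\equiv c(t)\equiv1 .$$

*Cyclic centralizers.* Let $y\in G$ have order $p$. In rows 11–16, $C_G(y)=\langle y\rangle$ by [3]. In row 8 we use the standard fact that an element of order $z_{12}$ in $F_4(q)$ is regular semisimple, with centralizer a cyclic torus of order $q^4-q^2+1$ (see [8]).

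In the other rows, $G=\hat G/Z$ with $\hat G\le\mathrm{SL}(V)$ and $Z$ a central $p'$-subgroup. Here $V$ is the natural module. It is defined over $\mathbf F_{q^2}$ in the unitary cases, and has dimension 6 for $G_2(q)$. Lift $y$ to an element $\hat y$ of order $p$. Since this lift is unique, $C_G(y)$ is the image of $C_{\hat G}(\hat y)$.

A nontrivial irreducible $\langle\hat y\rangle$-module has dimension equal to the multiplicative order of the field size modulo $p$. So $\hat y$ is irreducible on $V$, except in rows 4, 9 and 10. There $V$ is the sum of two non-isomorphic irreducible modules, one of which is a line. By Schur's lemma, $C_{\mathrm{SL}(V)}(\hat y)$ embeds in the multiplicative group of a finite field; in the reducible case, the determinant condition determines the scalar on the line. Hence $C_G(y)$ is cyclic.

Lemma 2 now gives a witness in every row.

### Step 3. Table 2

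Take $x$ as in the last column. It has prime-power order, and $K$ has no element of that order (see [3] for the last row). So $x$ fixes no point of $\Omega_2$. It fixes at most one point of $\Omega_1$, for one of three reasons.

- A single Jordan block fixes only one 1-space.
- An even permutation of order 8 on 11 points has cycle lengths $8,2,1$, so it fixes only one pair.
- Elements of order 8 in $M_{11}$, and of order 16 in ${}^2F_4(2)'$, generate their own centralizers [3]. Each therefore commutes with only one involution. In the last two rows, $\Omega_1$ is a class of involutions under conjugation.

Since $x$ is not a derangement, it is a witness. This proves Theorem 1. ∎

**Remark.** The proof also repairs a small oversight in [1, §3.2.1]. In $\mathrm{PSL}_2(q)$ or $\mathrm{PSL}_3(q)$, one stabilizer can be a Singer torus $T$ rather than its normalizer. The element of $T$ chosen in [1] then lies in a unique conjugate of $T$, but it fixes $|N_G(T):T|>1$ points. An example is $\mathrm{PSL}_2(13)$ with stabilizers $C_7$ and $13{:}6$. In our proof these actions fall under row 4 of Table 1 or the first row of Table 2, and the fixed point lies in the other orbit.

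## Appendix: comparing Theorem B with its source

The pairs of maximal subgroups are listed in [2, Theorem 1.5], and all pairs in [2, Theorem 11.1]. The infinite families are also reproduced in [1, §§3.2–3.3]. We omit $A_5$, $A_6$, $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$ and $\mathrm{PSL}_3(4)$, in which every element has prime-power order. In all other cases at least one component is maximal [2, Corollary 11.2].

Our tables allow $K$ to be any subgroup of the listed group. The remaining entries with a non-maximal component are filed as follows.

- In $\mathrm{PSL}_2(q)$ and $\mathrm{PSL}_3(q)$, one component is a Singer torus $T$ or its normalizer. If it is $T$, the other component is maximal and we call it $H$ (row 4 or Table 2). If it is $N_G(T)$, we use row 3 or row 5, except in $\mathrm{PSL}_2(q)$ with $q$ odd. There the other component lies in a Borel subgroup and contains a split torus and a nontrivial unipotent element. It is therefore the whole Borel subgroup, and we use Table 2.
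- In $\mathrm{PSU}_3(3)$, the component $\mathrm{PSL}_2(7)$ can shrink to $7{:}3$. This is row 6 with $q=3$.
- In $M_{11}$, the component $\mathrm{PSL}_2(11)$ can shrink to $11{:}5$. The other component is then maximal and contains an element of order 6, which gives the two entries of Table 2.

In the other small groups, one can confirm directly that $H$ cannot shrink. To cover the classes missed by $K$, it must contain elements of the orders below, and no proper subgroup of the listed group $H$ does so.

| $G$ | Orders required in $H$ |
|---|---|
| $A_7$ | 5, 6 |
| $A_8\cong\mathrm{PSL}_4(2)$ | 4, 6, 7 |
| $\mathrm{PSU}_3(5)$ | 6, 7 |
| $\mathrm{PSU}_4(3)$ | 7, 8 (row 10); 5, 7 (row 15) |
| $\mathrm{Sp}_6(2)$ | 7, 8, 15 |
| $\mathrm{PSp}_4(3)$ | 9, 12 |
| ${}^2F_4(2)'$ | 10, 16 |

## References

1. J. Anzanello and S. Eberhard, *Fixed-point-free elements in two-orbit permutation groups*, arXiv:2607.11543 (2026).
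2. D. Bubboloni, P. Spiga and T. Weigel, *Normal 2-coverings of the finite simple groups and their generalizations*, Lecture Notes in Mathematics, Springer, 2024; arXiv:2208.08756.
3. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, Oxford, 1985.
4. D. Ellis and S. Harper, *Derangements in intransitive groups*, arXiv:2408.16064 (2024).
5. B. Fein, W. M. Kantor and M. Schacher, *Relative Brauer groups II*, J. Reine Angew. Math. 328 (1981), 39–57.
6. S. Harper, *Permutation groups, derangements and connections*, arXiv:2611.21894 (2026).
7. M. Lee, T. Popiel and G. Verret, *Derangements in permutation groups with two orbits*, arXiv:2506.11396 (2025).
8. T. Shoji, *The conjugacy classes of Chevalley groups of type $(F_4)$ over finite fields of characteristic $p\ne2$*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 21 (1974), 1–17.
9. K. Zsigmondy, *Zur Theorie der Potenzreste*, Monatsh. Math. Phys. 3 (1892), 265–284.
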